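\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,enumerate,fullpage,parskip}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\Ind}{Ind}

\begin{document}
\title{Invariant sums of squares and the discriminant of a cubic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Debus and Riener that two arcs of point-evaluations generate the dual cone of even symmetric ternary octic sums of squares. Their theorem contains the result of Harris that every non-negative form of this type is a sum of squares. The proof uses one perturbation argument and the discriminant of a cubic, and no representation theory. We also derive their stabilization theorem for $A_{n-1}$, $B_n$ and $D_n$, with the same bounds, by inserting a zero into a semistandard tableau.
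\end{abstract}
\maketitle

\section{Introduction}

Let $H_{n,d}$ be the space of real forms of degree $d$ in $X_1,\ldots,X_n$. The sums of squares in $H_{n,2d}$ form a convex cone $\Sigma_{n,2d}$, which lies inside the cone $\mathcal P_{n,2d}$ of non-negative forms. By a theorem of Hilbert \cite{Hil}, the inclusion is strict unless $n\le 2$, $2d=2$ or $(n,2d)=(3,4)$. Symmetry can close this gap. For a finite group $G$ of linear maps, let $H_{n,2d}^G$, $\Sigma_{n,2d}^G$ and $\mathcal P_{n,2d}^G$ denote the subsets of invariant forms. Forms invariant under the group $B_n$ of signed permutations are called \emph{even symmetric}. Choi, Lam and Reznick \cite{CLR} described the even symmetric sextics, for which the gap persists when $n\ge3$. Harris \cite{Har} discovered that it disappears for ternary octics: $\Sigma_{3,8}^{B_3}=\mathcal P_{3,8}^{B_3}$. Goel, Kuhlmann and Reznick \cite{GKR} later showed that no other pair with $n\geq3$ and $2d\geq6$ has this property.

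Harris establishes a test set for non-negativity, determines the extremal non-negative forms, and writes these as sums of squares. A list of the extremal forms also follows from work of Ando, see \cite[Proposition 1.3]{And}. Debus and Riener \cite{DR} approach the question through the representation theory of reflection groups. Using higher Specht polynomials, they prove that the isotypic decomposition of $H_{n,d}$ under $A_{n-1}$, $B_n$ and $D_n$ stabilizes as $n$ grows, and they describe the dual cone of $\Sigma_{3,8}^{B_3}$ by explicit point-evaluations. For this description they decompose $H_{3,4}$ and, in five lemmas with further subcases, go through the submodules that can be the kernel of an extremal functional. In this article we give simpler proofs of these results. The statements are due to the authors just named, and our contribution lies in the arguments.

\smallskip
\paragraph{\bf Outline and contributions:} Section \ref{sec:prelim} lists the textbook facts that we use. In Section \ref{sec:stab} we prove the stabilization (Theorem \ref{thm:stab}) from the monomial basis and Young's rule, so that the coinvariant algebra, higher Specht polynomials and charges are not needed. For the symmetric group this is the method of Riener, Theobald, Andr\'en and Lasserre \cite{RTAL}, and we carry it over to the other two series. The phenomenon also belongs to the general theory of representation stability, see \cite{Wil,LC}.

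Section \ref{sec:sos} is independent of Section \ref{sec:stab} and contains the main result, the description of the dual cone (Theorem \ref{thm:main}), together with Harris' theorem (Corollary \ref{cor:harris}). We keep the dual point of view of \cite{DR}, which appears also in \cite{Ble,GW}. The inequalities we start from are among those of \cite[\S4.1]{DR}, and we verify them directly. Two observations then replace the classification of kernels. First, an extremal functional has rank one on the invariant quartics, since otherwise a small multiple of the evaluation at $(1,1,1)$ or $(1,0,0)$ could be split off. Second, a functional of rank one defines a cubic polynomial, and one of our inequalities says that its discriminant is non-negative. The roots of this cubic give the required point.

Splitting off point-evaluations is a familiar device \cite{Ble,DR}. Recognizing real points by a semidefiniteness condition on invariants goes back to Hermite, and in general to Procesi and Schwarz \cite{PS}. We reach the two arcs by varying the constant term of the cubic, as in the folklore $uvw$ method and in Riener's proof \cite{Rie} of Timofte's degree principle \cite{Tim}. We close with the consequence for $D_n$-invariant forms (Theorem \ref{thm:dn}).

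\section{Invariant forms and their cones}\label{sec:prelim}

\subsection{Convex geometry}
For a convex cone $C$ in a finite dimensional real vector space, the dual cone $C^\ast$ consists of the linear functionals that are non-negative on $C$. A non-zero element of $C$ is \emph{extremal} if, whenever it is a sum of two elements of $C$, both are multiples of it. We write $\cone S$ for the set of non-negative linear combinations of elements of $S$, and $\ev_p$ for the functional $f\mapsto f(p)$. We use three standard facts (see e.g., \cite{Bar}).
\begin{enumerate}
\item[(C1)] If $S$ is compact and $0$ is not in its convex hull, then $\cone S$ is closed.
\item[(C2)] A closed convex cone $C$ satisfies $C^{\ast\ast}=C$.
\item[(C3)] A closed convex cone containing no line is generated by its extremal elements.
\end{enumerate}
By (C1), every compact set of non-zero non-negative forms generates a closed cone. Applying this to the squares of the forms of norm one, we see that $\Sigma_{n,2d}$, and hence $\Sigma_{n,2d}^G$, is closed.

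\subsection{Representations of $A_{n-1}$, $B_n$ and $D_n$}
This subsection is needed only in Section \ref{sec:stab}. As in \cite{DR}, the group $A_{n-1}=\mathfrak S_n$ acts by permuting the $n$ variables. Let $\chi$ be the character of $B_n$ given by the product of the signs, so that $D_n=\ker\chi$. A tableau is \emph{semistandard} if its rows increase weakly and its columns strictly. For the following we refer to \cite[\S2.11]{Sag} and \cite[\S\S5.5, 5.6]{GePf}.
\begin{enumerate}
\item[(R1)] (Young's rule) Let $m=(m_0,m_1,\ldots)$ be non-negative integers with sum $n$, and let $M^m$ be the permutation module of $\mathfrak S_n$ on the cosets of $\prod_i\mathfrak S_{m_i}$. The multiplicity of the Specht module $S^\lambda$ in $M^m$ is the number of semistandard tableaux of shape $\lambda$ that have $m_i$ entries equal to $i$ for every $i$.
\item[(R2)] The irreducible $B_n$-modules are the pairwise non-isomorphic modules
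\[
S^{(\lambda,\mu)}=\Ind_{B_k\times B_{n-k}}^{B_n}\bigl(S^\lambda\boxtimes(\chi\otimes S^\mu)\bigr),\qquad \lambda\vdash k,\quad \mu\vdash n-k,
\]
where sign changes act trivially on $S^\lambda$ and $S^\mu$.
\item[(R3)] The modules $S^{(\lambda,\mu)}$ with $|\lambda|>|\mu|$ stay irreducible and pairwise non-isomorphic on restriction to $D_n$.
\end{enumerate}
Since $S^{(\lambda,\mu)}$ and $S^{(\mu,\lambda)}$ have the same restriction, labels for $D_n$ are always taken with $|\lambda|\geq|\mu|$.

\section{Stabilization for $A_{n-1}$, $B_n$ and $D_n$}\label{sec:stab}

We fix $d\geq1$. The letter $\Lambda$ stands for a partition $\lambda$ in type $A$ and for a pair $(\lambda,\mu)$ in types $B$ and $D$. We obtain $\Lambda+1$ by adding one box to the first row of $\lambda$.

\begin{definition}
In type $A$, a filling of $\Lambda$ is a semistandard tableau $T$ of shape $\lambda$ with entries in $\N_0$ that add up to $d$. In type $B$, it is a pair $(T,U)$ of semistandard tableaux of shapes $\lambda$ and $\mu$ with entries in $\N_0$, even in $T$ and odd in $U$, that together add up to $d$.
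\end{definition}

The following count is classical.

\begin{lemma}\label{le:count}
In types $A$ and $B$, the multiplicity of $S^\Lambda$ in $H_{n,d}$ is the number of fillings of $\Lambda$.
\end{lemma}
\begin{proof}
We have $H_{n,d}=\bigoplus_m V_m$, where $m$ ranges over the sequences with $\sum m_i=n$ and $\sum i\,m_i=d$, and $V_m$ is spanned by the monomials in which exactly $m_i$ variables have exponent $i$. As an $\mathfrak S_n$-module $V_m$ is $M^m$, so (R1) settles type $A$.

The group $B_n$ permutes the lines spanned by these monomials transitively. The stabilizer of a line is $\prod_iB_{m_i}$, and its $i$-th factor acts on the line by $\chi^i$. Inducing in two steps, with $k=m_0+m_2+\cdots$, gives
\[
V_m\cong\Ind_{B_k\times B_{n-k}}^{B_n}\bigl(M^{(m_0,m_2,\ldots)}\boxtimes(\chi\otimes M^{(m_1,m_3,\ldots)})\bigr).
\]
Now apply (R1) to both factors and use (R2).
\end{proof}

\begin{thm}[{\cite[\S3.2]{DR}}]\label{thm:stab}
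Let $n\geq2d$ for $A_{n-1}$, $n\geq d$ for $B_n$, and $n>2d$ for $D_n$. Then the multiplicity of $S^\Lambda$ in $H_{n,d}$ equals that of $S^{\Lambda+1}$ in $H_{n+1,d}$, and every irreducible submodule of $H_{n+1,d}$ is of the form $S^{\Lambda+1}$.
\end{thm}
\begin{proof}
We begin with types $A$ and $B$. Given a filling of $\Lambda$, move the first row of $T$ one step to the right and put a $0$ in front. No box of the old diagram receives a larger entry, so the result is a filling of $\Lambda+1$. This map is injective. By Lemma \ref{le:count} it remains to show that every filling with $n+1$ boxes arises in this way.

Let such a filling have $z$ zeros, and let $h\geq0$ be the length of the second row of $T$. The zeros form an initial segment of the first row of $T$. In type $A$ we have $h\leq n+1-z\leq d$, and so $z\geq n+1-d>d\geq h$. In type $B$ the second row of $T$ has entries at least $2$. Thus $(n+1-z)+h\leq d\leq n$, and again $z>h$. If we delete the first zero and move the first row to the left, every box of the second row therefore still lies below a zero. This gives the required filling with $n$ boxes.

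Finally, let $n>2d$. A pair $(\lambda,\mu)$ with $n$ or $n+1$ boxes that admits a filling satisfies $|\mu|\leq d<|\lambda|$. By (R3), the decompositions in type $D$ are those in type $B$.
\end{proof}

\begin{remark}
These multiplicities are the block sizes in the symmetry reduced semidefinite description of $\Sigma_{n,2d}^G$ \cite{GaPa}. Hence the number and the sizes of the blocks are constant in the stated ranges.
\end{remark}

\section{Non-negative forms and sums of squares}\label{sec:sos}

\subsection{Even symmetric ternary octics}
Consider the following two arcs on the unit sphere:
\[
\Omega:=\Bigl\{\bigl(\alpha,\sqrt{1-\alpha^2},0\bigr):\tfrac1{\sqrt2}\leq\alpha\leq1\Bigr\}\cup\Bigl\{(\beta,\gamma,\gamma):0\leq\beta\leq1,\ \gamma=\sqrt{\tfrac{1-\beta^2}{2}}\Bigr\}.
\]
Up to permutations, these are the unit vectors in $\R_{\geq0}^3$ with a vanishing coordinate or two equal coordinates. The range $\frac12\leq\alpha\leq1$ used in \cite{DR} gives the same evaluations on invariant forms.

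\begin{thm}[{\cite[\S4.1]{DR}}]\label{thm:main}
We have $\bigl(\Sigma_{3,8}^{B_3}\bigr)^\ast=\cone\{\ev_p:p\in\Omega\}$.
\end{thm}

Harris' test set and his equality of cones follow at once.

\begin{cor}[\cite{Har}]\label{cor:harris}
An even symmetric ternary octic that is non-negative on $\Omega$ is a sum of squares. In particular, $\Sigma_{3,8}^{B_3}=\mathcal P_{3,8}^{B_3}$.
\end{cor}
\begin{proof}
By Theorem \ref{thm:main} such a form lies in $\bigl(\Sigma_{3,8}^{B_3}\bigr)^{\ast\ast}$, which is $\Sigma_{3,8}^{B_3}$ by (C2).
\end{proof}

We turn to the proof of the theorem. Put $(x,y,z):=(X_1^2,X_2^2,X_3^2)$ and
\[
e_1:=x+y+z,\qquad e_2:=xy+yz+zx,\qquad e_3:=xyz.
\]
The even symmetric octics are the symmetric quartics in $x,y,z$, so they have the basis $e_1^4$, $e_1^2e_2$, $e_2^2$, $e_1e_3$. We identify a linear functional $\ell$ on this space with the vector
\[
(a,b,c,r):=\bigl(\ell(e_1^4),\,\ell(e_1^2e_2),\,\ell(e_2^2),\,\ell(e_1e_3)\bigr).
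\]
Let $K$ be the closed convex cone of all $\ell$ that satisfy
\begin{equation}\label{eq:K}
M:=\begin{pmatrix}a&b\\ b&c\end{pmatrix}\succeq0,\quad
N:=\begin{pmatrix}2(a-3b)&b-9r\\ b-9r&2(c-3r)\end{pmatrix}\succeq0,\quad
b-4c+3r\geq0,\quad r\geq0.
\end{equation}
The diagonal of $N$ and the two linear inequalities give $a\geq3b\geq9c\geq27r\geq0$ on $K$. Hence every non-zero element of $K$ has $a>0$, and $K$ contains no line.

\begin{lemma}\label{le:K}
We have $\bigl(\Sigma_{3,8}^{B_3}\bigr)^\ast\subseteq K$.
\end{lemma}
\begin{proof}
Let $\sum$ denote the sum over the three cyclic shifts of $(x,y,z)$. For $s,t\in\R$ the forms
\begin{equation}\label{eq:squares}
(se_1^2+te_2)^2,\qquad \sum(x-y)^2(se_1+tz)^2,\qquad \sum xy(x-y)^2,\qquad \sum x^2yz
\end{equation}
are even symmetric sums of squares in $X_1,X_2,X_3$. The last one is $e_1e_3$, and expanding gives
\begin{align*}
\sum(x-y)^2&=2(e_1^2-3e_2), & \sum z(x-y)^2&=e_1e_2-9e_3,\\
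\sum z^2(x-y)^2&=2(e_2^2-3e_1e_3), & \sum xy(x-y)^2&=e_1^2e_2-4e_2^2+3e_1e_3.
\end{align*}
So the values of $\ell$ on the forms \eqref{eq:squares} are $(s,t)M(s,t)^T$, $(s,t)N(s,t)^T$, $b-4c+3r$ and $r$.
\end{proof}

\begin{lemma}\label{le:rank}
If $\ell=(1,b,c,r)$ is extremal in $K$, then $c=b^2$.
\end{lemma}
\begin{proof}
Suppose that $c>b^2$, so that $M$ is positive definite. Let $\varepsilon>0$ be small.

If $r>0$, put $v:=\ev_{(1,1,1)}=(81,27,9,3)$. Both $N$ and $b-4c+3r$ vanish at $v$, and the other two conditions in \eqref{eq:K} are strict at $\ell$. Hence $\ell-\varepsilon v\in K$.

If $r=0$, put $v:=\ev_{(1,0,0)}=(1,0,0,0)$. Now $0\leq4c\leq b$, and therefore
\[
\det N=4c-12bc-b^2\geq4(c-b^2)>0.
\]
Both matrices are thus positive definite at $\ell$, while the two linear inequalities do not involve $a$. Again $\ell-\varepsilon v\in K$.

In either case $v\in K$, so $\ell$ is a multiple of $v$. This is impossible, because $M$ is singular at $v$.
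\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{le:K},
\[
\cone\{\ev_p:p\in\Omega\}\subseteq\cone\{\ev_p:p\in\R^3\}\subseteq\bigl(\Sigma_{3,8}^{B_3}\bigr)^\ast\subseteq K.
\]
By (C3) it suffices to show that every extremal $\ell\in K$ with $a=1$ is the evaluation at a point of $\Omega$. Lemma \ref{le:rank} gives $\ell=(1,b,b^2,r)$, where $b,r\geq0$. The cubic $t^3-t^2+bt-r$ has discriminant
\[
\Delta(b,r)=b^2-4b^3-4r+18br-27r^2,
\]
and
\[
3\Delta(b,r)=4(1-3b)(b^2-3r)-(b-9r)^2=\det N\geq0.
\]
Its three roots are therefore real. They are non-negative, since the cubic is negative for $t<0$. Write them as $p_1^2,p_2^2,p_3^2$ with $p\in\R_{\geq0}^3$. Then $(e_1,e_2,e_3)$ takes the value $(1,b,r)$ at $p$. Hence $p$ is a unit vector and $\ell=\ev_p$.

If both $r$ and $\Delta(b,r)$ were positive, they would remain so with $r\pm\varepsilon$ in place of $r$. By the same reasoning, $(1,b,b^2,r\pm\varepsilon)$ would be two non-proportional point-evaluations with midpoint $\ell$, contrary to extremality. So the cubic has the root $0$ or a multiple root, and a permutation of $p$ lies in $\Omega$.
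\end{proof}

The proof also shows which squares are needed; compare \cite{Har} and \cite[Proposition 1.3]{And}.

\begin{cor}
The cone $\mathcal P_{3,8}^{B_3}$ is generated by the forms \eqref{eq:squares}.
\end{cor}
\begin{proof}
Let $C$ be the cone they generate. Restricting to $s^2+t^2=1$, we see from (C1) that $C$ is closed. The proof of Lemma \ref{le:K} shows $C^\ast=K$, and the proof of Theorem \ref{thm:main} shows that $K$ is generated by point-evaluations. Hence $\mathcal P_{3,8}^{B_3}\subseteq K^\ast=C$.
\end{proof}

\begin{remark}
Every evaluation at a point of $\Omega$ is extremal. Indeed, it has the form $(1,b_0,b_0^2,r_0)$ with $r_0=0$ or $\Delta(b_0,r_0)=0$. Write it as a convex combination, with positive weights, of functionals $(1,b,c,r)\in K$. Each of them vanishes on $(e_2-b_0e_1^2)^2$, that is, $(c-b^2)+(b-b_0)^2=0$. So each has $b=b_0$ and $c=b_0^2$, as well as $r\geq0$ and $\Delta(b_0,r)\geq0$. Since $\Delta$ is strictly concave in $r$, either condition on $r_0$ forces $r=r_0$.
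\end{remark}

\subsection{The groups $D_n$}
For the cases of inequality we rely, as does \cite{DR}, on the counterexamples of \cite{GKR}: if $n\geq3$, $2d\geq6$ and $(n,2d)\neq(3,8)$, then $\mathcal P_{n,2d}^{B_n}$ contains a form that is not a sum of squares.

\begin{thm}[{\cite[\S4.2]{DR}}]\label{thm:dn}
Let $n\geq3$ and $d\geq1$. Then $\Sigma_{n,2d}^{D_n}=\mathcal P_{n,2d}^{D_n}$ holds exactly when $2d\leq4$ or $(n,2d)=(3,8)$.
\end{thm}
\begin{proof}
The counterexamples are $D_n$-invariant, and the quadratic case is clear. In each monomial of a $D_n$-invariant form, all exponents have the same parity. Hence $H_{3,8}^{D_3}=H_{3,8}^{B_3}$, and Corollary \ref{cor:harris} applies.

For the same reason, the invariant quartics are spanned by
\[
g_0:=\sum_{i<j}(X_i^2-X_j^2)^2\quad\text{and}\quad g_1:=\sum_{i<j}X_i^2X_j^2,
\]
together with $X_1X_2X_3X_4$ if $n=4$. For $n\neq4$ take the basis $g_0,g_1$ and the points $(1,0,\ldots,0)$, $(1,\ldots,1)$. For $n=4$ take the basis $g_0,g_+,g_-$, where
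\[
g_\pm:=g_1\pm6X_1X_2X_3X_4=(X_1X_2\pm X_3X_4)^2+(X_1X_3\pm X_2X_4)^2+(X_1X_4\pm X_2X_3)^2,
\]
and the points $(1,0,0,0)$, $(1,1,1,1)$, $(1,1,1,-1)$. Each basis element is a sum of squares that is positive at the corresponding point and vanishes at the others. A non-negative invariant quartic therefore has non-negative coordinates in this basis.
\end{proof}

\end{document}
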